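\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Lieb-Robinson bounds and fast scrambling\\ for matrix quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Systems of interacting $N\times N$ matrices are conjectured to need a time of order $\log N$ to scramble a small perturbation. We prove this lower bound for Yang-Mills matrix quantum mechanics with a mass term, at every coupling and every positive temperature. The main tool is a Lieb-Robinson bound, derived from Weyl functions of the matrices, whose constants do not depend on $N$. When no singlet constraint is imposed, we allow fermions and show that the scrambling time is at least $\frac{\beta}{2\pi}\log N^2-O(1)$, the value predicted for black holes.
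\end{abstract}

\section{Introduction}\label{sec:intro}

A small disturbance of a large quantum system needs time to make itself felt. For spins on a lattice, Lieb and Robinson \cite{LR} turned this into a theorem by bounding the commutator of a time-evolved observable with a distant one. When each of $n$ degrees of freedom interacts with all the others, distance loses its meaning. One can still ask when a perturbation of one of them first fails to commute with a positive fraction of the rest. This is the scrambling time $t_*$.

Building on \cite{HP}, Sekino and Susskind \cite{SS} conjectured that $t_*\geq C\beta\log n$ at inverse temperature $\beta$, and that matrix quantum mechanics, such as the model of \cite{BFSS}, attains this bound. Gravitational calculations \cite{ShSt} predict $C=1/2\pi$ and led to the formulation in terms of commutators that we use here, see \cite{MSS,CLY}. Our subject is the lower bound for the matrix models themselves.

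Lashkari et al.\ \cite{Lash} obtained a logarithmic bound by the Lieb-Robinson method. They require bounded interaction terms whose norms have a bounded sum at each site, and matrix models violate both conditions. Later results for the Sachdev-Ye-Kitaev model \cite{Lucas} and for a fermionic caricature of a matrix model \cite{LO} relax the second condition, but concern bounded operators at infinite temperature. At finite temperature, Maldacena, Shenker and Stanford \cite{MSS} derived the constant $1/2\pi$ for a regularized correlator, assuming that certain four-point functions factorize. Vikram, Shou and Galitski \cite{VSG} proved a general logarithmic bound on the time needed for sustained entanglement, which does not estimate commutators. Bounds for quartic oscillators, such as \cite{LS}, concern lattices with a fixed number of neighbors. To our knowledge, no logarithmic bound on the growth of commutators has been proved for interacting bosonic matrices.

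Our method comes from the work of Raz and Sims \cite{RS} on classical anharmonic lattices and from its quantum predecessor \cite{NRSS}. There one interpolates between the harmonic and the anharmonic dynamics, writes the force as an average of Weyl functions, and iterates. The iteration is controlled by a decay function that reproduces itself under convolution. We apply this scheme to Weyl functions of whole matrices, and let the operator norm on matrices take the place of the decay function. This norm is submultiplicative, and it retains the cancellations among the $N^2$ entries that a sum of absolute values would destroy.

Fix integers $D\geq1$ and $D'\geq0$, and put $n=DN^2$. Let $\{T_\alpha\}$ be an orthonormal basis of the Hermitian $N\times N$ matrices with $\|T_\alpha\|\leq\sqrt{2/N}$. Hermitian combinations of products of clock and shift matrices provide one. The Hilbert space is $\mathcal H=L^2(\mathbb R^n)\otimes\mathcal F$. The first factor carries coordinates $q_j$ and momenta $p_j$, where $j=(a,\alpha)$ and $1\leq a\leq D$. The second is an irreducible representation of self-adjoint operators $\theta_{r\alpha}$, $1\leq r\leq D'$, with $\{\theta_{r\alpha},\theta_{r'\alpha'}\}=\delta_{rr'}\delta_{\alpha\alpha'}$. On $\mathbb C^N\otimes\mathcal H$ we define
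\begin{equation}
X_a=\frac1{\sqrt N}\sum_\alpha T_\alpha\otimes q_{a\alpha},\qquad
P_a=\frac1{\sqrt N}\sum_\alpha T_\alpha\otimes p_{a\alpha},\qquad
\Psi_r=\frac1{\sqrt N}\sum_\alpha T_\alpha\otimes\theta_{r\alpha}.
\end{equation}
The letter $Z$ stands for any one of these matrices. We write $\tr$ for the unnormalized partial trace over $\mathbb C^N$, $\Tr$ for the trace on $\mathcal H$, and $\cS$ for the Schwartz vectors in $\mathcal H$. An operator $B$ on $\mathcal H$ is identified with $1\otimes B$, and $|B|^2=B^*B$. For $m>0$, the harmonic Hamiltonian is
\begin{equation}
H_h=\frac N2\sum_a\tr\left(P_a^2+m^2X_a^2\right)=\frac12\left(|p|^2+m^2|q|^2\right).
\end{equation}
Constants $C,c,\lambda$ may depend on the parameters of the model and on $\beta$, and all but $\lambda$ may depend on the functions defining the observables. None depends on $N$ or on time.

We measure the size of a perturbation $B$ by
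\begin{equation}
\|\partial B\|=\max_Z\|[B,Z]\|,
\end{equation}
the norm being taken on $\mathbb C^N\otimes\mathcal H$. Its meaning is explained by the inequality
\begin{equation}\label{eq:size}
\sum_{j=1}^n\left|[q_j,B]\right|^2=N\sum_a\tr\left|[X_a,B]\right|^2\leq n\,\|\partial B\|^2 .
\end{equation}
A \emph{Weyl average} is a finite sum of matrices of the form
\begin{equation}\label{eq:weyl}
\int u_1\cdots u_\ell\;\rd\mu(k_1,\dots,k_\ell).
\end{equation}
Here each $u_i$ is either a Weyl function $e^{ik_iX_{a_i}}$ or one of the $\Psi_r$, and $\mu$ is a complex measure, independent of $N$, whose total variation has moments of all orders. The average is \emph{bosonic} if no $\Psi_r$ occurs. By Fourier inversion, any polynomial in $\chi(X_1),\dots,\chi(X_D)$ with $\chi$ a Schwartz function is a bosonic Weyl average. Our first estimate holds in every state.

\begin{thm}\label{thm:bounded}
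Let $v$ and $v^{rr'}$ be bosonic Weyl averages for which
\[
V=N\tr\Big(v+\sum_{r,r'}v^{rr'}\Psi_r\Psi_{r'}\Big)
\]
is self-adjoint, and let $\tau_t$ be the Heisenberg dynamics of $H_h+V$. There are $C$ and $\lambda$ such that, for every bounded $B$ with $B\cS\subset\cS$ and every $t\in\mathbb R$,
\begin{equation}\label{eq:lr1}
\|\partial\tau_t(B)\|\leq Ce^{\lambda|t|}\,\|\partial B\| .
\end{equation}
If $O_i=\tr(M_if_i)$, where the $f_i$ are bosonic Weyl averages and the $M_i$ are constant matrices with $\|M_i\|\leq2$, then $\|\partial O_i\|\leq C/N$ and
\begin{equation}\label{eq:lr2}
\left\|\left[\tau_s(O_3),[O_2,\tau_t(O_1)]\right]\right\|\leq\frac CN\,e^{\lambda(|s|+|t|)} .
\end{equation}
\end{thm}

The model of real interest has unbounded interactions. For $g\in\mathbb R$ and Hermitian $D'\times D'$ matrices $\gamma^a$, it is
\begin{equation}\label{eq:ym}
H=H_h+N\tr\Big(-\frac{g^2}4\sum_{a,b}[X_a,X_b]^2+g\sum_aX_aJ_a\Big),\qquad J_a=\sum_{r,r'}\gamma^a_{rr'}\Psi_r\Psi_{r'} .
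\end{equation}
With $D=9$, $D'=16$ and Dirac matrices $\gamma^a$, this is the Hamiltonian of \cite{BFSS} with a mass term that lifts its flat directions. We consider the equilibrium state $\omega=\Tr(\rho\,\cdot\,)$ in two cases.
\begin{itemize}
\item[(U)] The ungauged model, compare \cite{MM}: $D'$ is arbitrary and $\rho\propto e^{-\beta H}$.
\item[(G)] The gauged bosonic model: $D'=0$ and $\rho\propto\Pi e^{-\beta H}$, where $\Pi$ projects onto the vectors invariant under conjugation by $U(N)$.
\end{itemize}
Write $B(t)=e^{itH}Be^{-itH}$. As in \cite{Stan}, scrambling is measured by the mean squared commutator
\begin{equation}
\cC(t)=\frac1{n^2}\sum_{j,k=1}^n\omega\left(\left|[q_j(t),q_k]\right|^2\right),\qquad t_*(\eta)=\inf\{t\geq0:\cC(t)\geq\eta\},
\end{equation}
where $0<\eta\leq1$. The function $\cC$ is gauge invariant and independent of the basis $\{T_\alpha\}$. It is expected to reach order one in a chaotic system.

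\begin{thm}\label{thm:ym}
Let $m,\beta>0$ and $g\in\mathbb R$, and assume {\rm(U)} or {\rm(G)}. Let each of $O,O_1,O_2,O_3$ be a coordinate $q_k$ or the trace of a fixed polynomial in $X_1,\dots,X_D$. There are $C$ and $\lambda$ such that, for all $N$, $s$ and $t$,
\begin{align}
\sum_{j=1}^n\omega\left(\left|[q_j(t),O]\right|^2\right)&\leq Ce^{\lambda|t|},\label{eq:ym1}\\
\omega\left(\left|[O_3(s),[O_2,O_1(t)]]\right|^2\right)&\leq\frac C{N^2}\,e^{\lambda(|s|+|t|)}.\label{eq:ym2}
\end{align}
In particular, $\cC(t)\leq CN^{-2}e^{\lambda|t|}$ and $t_*(\eta)\geq\lambda^{-1}\log(\eta N^2/C)$.
\end{thm}

By (\ref{eq:ym1}), the number of oscillators affected by $O$ grows at most exponentially, at a rate independent of $N$. The bound (\ref{eq:ym2}) says that commutators of single-trace operators remain nearly central up to times of order $\log N$. This is the commutation property of generalized free fields, which is usually inferred from the planar expansion, see e.g.\ \cite{LL}.

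The rate $\lambda$ is not universal. In case (U) we also obtain the conjectured dependence on the temperature, with no factorization hypothesis.

\begin{thm}\label{thm:sharp}
Let $m,\beta>0$ and $g\in\mathbb R$, and assume {\rm(U)}. There is a $C$ such that, for all $N$ and $0<\eta\leq1$,
\begin{equation}
t_*(\eta)\geq\frac\beta{2\pi}\log N^2-C\eta^{-3/4}.
\end{equation}
\end{thm}

The proof of Theorem~\ref{thm:sharp} uses analyticity in time in place of the iteration. It identifies the constant, whereas Theorem~\ref{thm:ym} gives the size of the commutators at earlier times and covers the gauged model.

We do not prove the other half of the conjecture, that the bound is attained. Our constants depend on $m$, and the massless supersymmetric model, which has no Gibbs state, is not covered. The singlet constraint is treated only without fermions, and without the constant $1/2\pi$.

Section~\ref{sec:bounded} contains the proof of Theorem~\ref{thm:bounded}. In Section~\ref{sec:ym} we deduce Theorem~\ref{thm:ym} by comparing (\ref{eq:ym}) with a bounded interaction, and in Section~\ref{sec:time} we prove Theorem~\ref{thm:sharp}. The equilibrium estimates needed along the way are collected in Section~\ref{sec:apriori}.

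\section{Bounded Anharmonicities}\label{sec:bounded}

We first record the algebraic relations among the entries. We then show that Weyl averages behave like Lipschitz functions of the matrices, uniformly in $N$, and use this to close the iteration.

\subsection{Basic relations}

Completeness of $\{T_\alpha\}$ gives
\begin{equation}\label{eq:car}
\{(\Psi_r)_{ij},(\Psi_{r'})_{kl}\}=N^{-1}\delta_{rr'}\delta_{il}\delta_{jk}.
\end{equation}
The harmonic dynamics $\tau^h_t$ fixes each $\Psi_r$, and
\begin{equation}\label{eq:harm}
\tau^h_t(X_a)=\cos(mt)X_a+\frac{\sin(mt)}mP_a,\qquad\tau^h_t(P_a)=\cos(mt)P_a-m\sin(mt)X_a .
\end{equation}
For a constant matrix $M$ and a bounded operator $Y$ on $\mathbb C^N\otimes\mathcal H$, the singular value decomposition of $M$ shows that
\begin{equation}\label{eq:trace}
\|\tr(MY)\|\leq\tr|M|\;\|Y\|\leq N\|M\|\,\|Y\| .
\end{equation}
The fermionic matrices are bounded uniformly in $N$, by a standard highest weight computation.

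\begin{lemma}\label{lem:fermi}
For every $r$, one has $\|\Psi_r\|\leq\sqrt2$.
\end{lemma}

\begin{proof}
Put $Q=N\Psi_r^2$. By (\ref{eq:car}), its entries satisfy $[Q_{ij},Q_{kl}]=\delta_{jk}Q_{il}-\delta_{il}Q_{kj}$ and $0\leq Q_{ii}\leq N$. With $e_{ij}$ the matrix units, the operators $L_{ij}=1\otimes Q_{ij}-e_{ji}\otimes1$ therefore represent $\mathfrak{gl}_N$ on $\mathbb C^N\otimes\mathcal F$ and commute with $Q$. Hence each eigenspace of $Q$ contains a vector $w=(w_1,\dots,w_N)\neq0$ with $L_{ij}w=0$ for all $i<j$. The $j$-th component of this equation reads $Q_{ij}w_j=w_i$. If $i$ is the first index with $w_i\neq0$, then
\[
(Qw)_i=Q_{ii}w_i+(N-i)w_i ,
\]
so the eigenvalue is at most $2N$.
\end{proof}

\subsection{Weyl functions of matrices}

The next lemma is the classical Fourier criterion for operator Lipschitz functions, see \cite{AP}. It plays a similar role for free diffusions in \cite{BiS}.

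\begin{lemma}\label{lem:lip}
Let $f$ be a Weyl average. For bounded operators $B,B'$ on $\mathcal H$ that map $\cS$ into itself,
\begin{align}
\|[B,f]\|&\leq C\|\partial B\|,\label{eq:lip1}\\
\|[B',[B,f]]\|&\leq C\Big(\max_Z\|[B',[B,Z]]\|+\|\partial B\|\,\|\partial B'\|\Big).\label{eq:lip2}
\end{align}
The same holds if a constant matrix of norm at most $2$ is inserted into the products in (\ref{eq:weyl}).
\end{lemma}

\begin{proof}
On $\mathbb C^N\otimes\cS$ we have
\begin{equation}\label{eq:duh}
[B,e^{ikX_a}]=ik\int_0^1e^{iykX_a}\,[B,X_a]\,e^{i(1-y)kX_a}\,\rd y .
\end{equation}
The exponentials are unitary, so $\|[B,e^{ikX_a}]\|\leq|k|\,\|\partial B\|$. Commuting (\ref{eq:duh}) with $B'$ gives
\[
\|[B',[B,e^{ikX_a}]]\|\leq|k|\,\|[B',[B,X_a]]\|+k^2\|\partial B\|\,\|\partial B'\| .
\]
Now apply the Leibniz rule to $u_1\cdots u_\ell$. The factors not hit by a commutator have norm at most $\sqrt2$ by Lemma~\ref{lem:fermi}, and constant matrices commute with $B$ and $B'$. Integration against $|\mu|$ completes the proof.
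\end{proof}

We also need to know that the forces belong to the same class.

\begin{lemma}\label{lem:force}
Let $f$ be a bosonic Weyl average, and let $Y$ be a matrix whose entries act on $\mathcal F$. Then $N[\tr(fY),P_a]$ is obtained by inserting $Y$ into the products of a bosonic Weyl average that depends only on $f$ and $a$. Moreover,
\begin{equation}\label{eq:fforce}
N[\tr(f\Psi_r\Psi_{r'}),\Psi_{r''}]=\delta_{r'r''}f\Psi_r-\delta_{rr''}\Psi_{r'}f .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating each exponential, as in (\ref{eq:duh}), shows that $\partial f/\partial q_{a\alpha}$ is a finite sum of terms $N^{-1/2}\int f'\,T_\alpha f''\,\rd\mu'$. Here $f'$ and $f''$ are products of Weyl functions, and $\mu'$ is again a measure as in (\ref{eq:weyl}). The entries of $f'$ commute with those of $f''$ and $Y$, so $\tr(f'T_\alpha f''Y)=\tr(T_\alpha f''Yf')$. Summing over $\alpha$, we find that $N[\tr(fY),P_a]$ is the corresponding sum of terms $i\int f''Yf'\,\rd\mu'$. Equation (\ref{eq:fforce}) follows from (\ref{eq:car}) and the identity $[AB,E]=A\{B,E\}-\{A,E\}B$.
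\end{proof}

\subsection{A state-independent estimate}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The perturbation $V$ is a smooth function of $q$ with bounded derivatives of all orders, so the dynamics preserves $\cS$. Differentiating $\tau_y(\tau^h_{t-y}(Z))$ in $y$, we obtain on $\mathbb C^N\otimes\cS$
\begin{equation}\label{eq:interp}
\tau_t(Z)=\tau^h_t(Z)+i\int_0^t\tau_y\left([V,\tau^h_{t-y}(Z)]\right)\rd y .
\end{equation}
We have $[V,X_a]=0$, while $[V,P_a]$ and $[V,\Psi_r]$ are Weyl averages by Lemma~\ref{lem:force}. In view of (\ref{eq:harm}), the commutator in (\ref{eq:interp}) is a combination of finitely many fixed Weyl averages with bounded coefficients.

Take $t\geq0$, negative times being treated in the same way. Assume $\|\partial B\|<\infty$, and set
\[
d_B(t)=\max_Z\|[B,\tau_t(Z)]\|=\|\partial\tau_{-t}(B)\| .
\]
Since Weyl averages are bounded, (\ref{eq:interp}) shows that $d_B$ is locally bounded. Commute (\ref{eq:interp}) with $B$, and apply (\ref{eq:lip1}) to $\tau_{-y}(B)$. This gives
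\begin{equation}
d_B(t)\leq C\,d_B(0)+\lambda\int_0^td_B(y)\,\rd y .
\end{equation}
Iteration yields (\ref{eq:lr1}).

The operator $O_i$ commutes with every $X_a$ and $\Psi_r$. By Lemma~\ref{lem:force}, $N[O_i,P_a]$ is a Weyl average with $M_i$ inserted, so $\|\partial O_i\|\leq C/N$.

For (\ref{eq:lr2}) we iterate once more, as is done for multiple commutators on a lattice in \cite{BP}. Put $B=O_2$, $B'=\tau_s(O_3)$, and
\[
d(t)=\max_Z\|[B',[B,\tau_t(Z)]]\| .
\]
By what we have just proved, $d_B(t)\leq CN^{-1}e^{\lambda t}$ and $d_{B'}(t)\leq CN^{-1}e^{\lambda(|s|+t)}$. Applying (\ref{eq:lip1}) to $N[O_2,P_a]$ gives $d(0)\leq CN^{-2}e^{\lambda|s|}$. The function $d$ is locally bounded, and (\ref{eq:interp}) and (\ref{eq:lip2}) imply
\begin{equation}
d(t)\leq C\,d(0)+\lambda'\int_0^t\big(d(y)+d_B(y)\,d_{B'}(y)\big)\,\rd y ,
\end{equation}
where $\lambda'$ depends only on the Hamiltonian. After enlarging $\lambda$, we conclude that $d(t)\leq CN^{-2}e^{\lambda(|s|+t)}$. By (\ref{eq:lip2}), the same bound holds for $\|[B',[B,\tau_t(f_1)]]\|$. Taking the trace against $M_1$ costs a factor $2N$ by (\ref{eq:trace}), and (\ref{eq:lr2}) follows.
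\end{proof}

\section{Yang-Mills Anharmonicities}\label{sec:ym}

In this section $H$ is given by (\ref{eq:ym}), and either (U) or (G) holds. We will show that, up to very small errors, equilibrium correlations do not see the growth of the interaction at large fields. A quantity is called \emph{negligible} if, for every $l$, it is at most $C_lN^{-l}$, uniformly in the times and matrices on which it depends. Schatten norms are written $\|\cdot\|_2$ and $\|\cdot\|_4$.

Two results from Section~\ref{sec:apriori} are needed. The first concerns $\Lambda(q)=\max_a\|X_a(q)\|$. By Lemma~\ref{lem:confine}, there is an $R$, independent of $N$, for which the indicator function $\Theta$ of $\{\Lambda>R\}$ satisfies
\begin{equation}\label{eq:rare}
\omega(\Theta)\leq e^{-N}.
\end{equation}
The second concerns products
\begin{equation}\label{eq:A}
A=A_1(t_1)\cdots A_k(t_k),\qquad A_i=\tr\big(M_iw_i(X)\big),
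\end{equation}
with fixed polynomials $w_i$ and constant matrices $\|M_i\|\leq2$. The coordinates are among the $A_i$, since $q_{a\alpha}=\tr(\sqrt NT_\alpha X_a)$. Let $K=C_1+H/N^2\geq1$ be the rescaled energy of Lemma~\ref{lem:energy}. That lemma provides a $c$, independent of $l$, such that
\begin{equation}\label{eq:crude}
\|\ad_H^l(A)\,K^{-c-l}\|\leq C_lN^{c+l/2},\qquad\omega(K^l)\leq C_l,\qquad l=0,1,2,\dots
\end{equation}

The event in (\ref{eq:rare}) can only be produced by an energy transfer of order $N$, while (\ref{eq:crude}) says that $A$ transfers at most about $\sqrt N$. The next lemma makes this precise. Related arguments for spin systems appear in \cite{AKL}.

\begin{lemma}\label{lem:stay}
For $A$ as in (\ref{eq:A}), the norm $\|\Theta A\rho^{1/2}\|_2$ is negligible.
\end{lemma}

\begin{proof}
Let $E=N^{3/4}$, and choose a smooth function $0\leq\phi\leq1$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. On the Hilbert-Schmidt operators, $\ad_H$ is self-adjoint. Write $A\rho^{1/2}=\Phi_1+\Phi_2$ with $\Phi_1=\phi(\ad_H/E)(A\rho^{1/2})$. By (\ref{eq:crude}),
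\[
\|\Phi_2\|_2\leq E^{-l}\|\ad^l_H(A)\rho^{1/2}\|_2\leq C_lN^{c-l/4},
\]
so $\Phi_2$ is negligible.

In case (U) put $\hat\rho=\rho$. In case (G) put $\hat\rho=\Pi'e^{-\beta H}/\Tr(\Pi e^{-\beta H})$, where $\Pi'$ projects onto the irreducible types that occur in the $k$-th tensor power of the conjugation action on $N\times N$ matrices. Since $A$ is multilinear and covariant in $M_1,\dots,M_k$, we have $A\Pi=\Pi'A\Pi$. By the character formula, $\Pi'$ is a Haar average of the gauge transformations against a function bounded by $N^{4k}$, while $\Pi$ is their plain average. The kernel of $e^{-\beta H}$ is positive when $D'=0$. Thus, in both cases,
\[
\|\Theta\hat\rho^{1/4}\|_4^4\leq\Tr(\Theta\hat\rho)\leq N^{4k}\omega(\Theta)\leq N^{4k}e^{-N}.
\]

Now write $\phi(y/E)e^{\beta y/4}=\int\psi(s)e^{isy}\,\rd s$, where $\|\psi\|_{L^1}\leq Ce^{\beta E}$. Comparing matrix elements between eigenvectors of $H$ shows that
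\[
\Phi_1=\hat\rho^{1/4}\int\psi(s)\,A(s)\rho^{1/4}\,\rd s .
\]
By (\ref{eq:crude}), $\|A(s)\rho^{1/4}\|_4\leq CN^c$. H\"older's inequality gives $\|\Theta\Phi_1\|_2\leq CN^{k+c}e^{\beta E-N/4}$, which is negligible.
\end{proof}

Fix a real Schwartz function $\chi$ with $\chi(y)=y$ for $|y|\leq R$. Let $\tilde H$ be obtained from $H$ by replacing each $X_a$ with $\chi(X_a)$ in the interaction, leaving $H_h$ unchanged. Theorem~\ref{thm:bounded} applies to its dynamics $\tilde\tau_t$. Define $\tilde A_i$ from $A_i$ by the same replacement.

\begin{prop}\label{prop:compare}
For $|t_1|,\dots,|t_k|\leq N$, the norm
\[
\left\|\Big(A_1(t_1)\cdots A_k(t_k)-\tilde\tau_{t_1}(\tilde A_1)\cdots\tilde\tau_{t_k}(\tilde A_k)\Big)\rho^{1/2}\right\|_2
\]
is negligible.
\end{prop}

\begin{proof}
Consider the operators $\Phi=A'\rho^{1/2}e^{isH}$, with $A'$ any product of the form (\ref{eq:A}). Since $\rho$ commutes with $H$, this family is invariant under left multiplication by $e^{-itH}$ and by the $A_i$.

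Let $G$ be $H-\tilde H$ or $A_i-\tilde A_i$. It acts by multiplication in $q$, vanishes where $\Lambda\leq R$, and satisfies $\|G(q)\|\leq CN^c(1+|q|^2)^c$. As $|q|^2=N\sum_a\tr X_a^2$, the bound (\ref{eq:crude}) shows that $\|G^*G\Phi\|_2$ is at most a power of $N$. By Lemma~\ref{lem:stay},
\[
\|G\Phi\|_2^2\leq\|\Theta\Phi\|_2\,\|G^*G\Phi\|_2
\]
is negligible. For $|t|\leq2N$, Duhamel's formula then shows that
\[
\|(e^{-itH}-e^{-it\tilde H})\Phi\|_2\leq2N\sup_y\|(H-\tilde H)e^{-iyH}\Phi\|_2
\]
is negligible as well.

In the product $e^{it_1H}A_1e^{i(t_2-t_1)H}\cdots A_ke^{-it_kH}\rho^{1/2}$, replace the factors one at a time, starting from the left. At each step the factors on the left have norm at most $CN$ each, and the operator on the right belongs to our family. Each of the $2k+1$ errors is therefore negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ym}]
By (\ref{eq:crude}), the left sides of (\ref{eq:ym1}) and (\ref{eq:ym2}) are bounded by a power of $N$ at all times. We may thus assume $|s|,|t|\leq N$. Expand the commutators and apply Proposition~\ref{prop:compare} to each product. The bound (\ref{eq:ym2}) then follows from (\ref{eq:lr2}).

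For (\ref{eq:ym1}), the replacement turns $q_{a\alpha}$ into $\sqrt N\tr(T_\alpha\chi(X_a))$. As in (\ref{eq:size}), the sum is at most
\[
2N^2\sum_a\|[\tilde\tau_t(\chi(X_a)),\tilde O]\|^2
\]
plus a negligible error. By (\ref{eq:lip1}) and Theorem~\ref{thm:bounded}, each commutator here has norm at most $CN^{-1}e^{\lambda|t|}$. Renaming $\lambda$ gives (\ref{eq:ym1}). Averaging over $O=q_k$ gives the bound on $\cC(t)$.
\end{proof}

\section{The Scrambling Time}\label{sec:time}

Throughout this section we assume (U). Introduce the regularized commutator
\begin{equation}
\cC_{\rm reg}(t)=\frac1{n^2}\sum_{j,k}\left\|\rho^{1/4}[q_j(t),q_k]\rho^{1/4}\right\|_2^2 .
\end{equation}
We study it on a strip in the complex time plane, following \cite{MSS}. The factorization assumed there is replaced by two exact facts. After averaging over both indices, the time-ordered correlator is largest at $t=0$. At that point, the normal derivative is fixed by the canonical commutation relations.

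\begin{thm}\label{thm:sumrule}
For every $N$,
\begin{equation}\label{eq:sumrule}
\int_{\mathbb R}\frac{\cosh(2\pi t/\beta)}{\sinh^2(2\pi t/\beta)}\;\cC_{\rm reg}(t)\,\rd t\leq\frac{\beta^2}{2\pi}\,\frac{\omega(|q|^2)}{n^2}.
\end{equation}
\end{thm}

The proof uses the potential only to justify the manipulations of traces. For $g=0$ and $D'=0$, the ratio of the two sides tends to one as $\beta\to\infty$.

\begin{proof}
For $t\in\mathbb R$ and $0\leq s\leq\beta/2$, set
\[
F(t,s)=\frac1{n^2\Tr e^{-\beta H}}\sum_{j,k}\Tr\left[\left(e^{-(\beta/2-s)H}q_j(t)\,e^{-sH}q_k\right)^2\right].
\]
One of the two imaginary times is at least $\beta/4$. For fixed $N$, Lemma~\ref{lem:energy} therefore shows that $F$ is bounded and continuously differentiable on the closed strip. In the interior it is a holomorphic function of $t-is$.

Put $B_{jk}=\rho^{1/4}q_j(t)q_k\rho^{1/4}$. Then $F(t,0)=n^{-2}\sum\Tr B_{jk}^2$ and $F(t,\beta/2)=\overline{F(t,0)}$. Since $\|B-B^*\|_2^2=2\|B\|_2^2-2\operatorname{Re}\Tr B^2$, we get
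\[
\operatorname{Re}F(t,0)=\frac1{n^2}\sum_{j,k}\|B_{jk}\|_2^2-\frac12\cC_{\rm reg}(t).
\]
Let $Q=n^{-1}\sum_kq_k\rho^{1/2}q_k$, a self-adjoint Hilbert-Schmidt operator. By cyclicity of the trace and the Cauchy-Schwarz inequality,
\[
\frac1{n^2}\sum_{j,k}\|B_{jk}\|_2^2=\Tr\big(Q\,Q(t)\big)\leq\Tr Q^2=F(0,0).
\]
The last equality holds because the coordinates commute. Hence $u=F(0,0)-\operatorname{Re}F$ is a bounded harmonic function with $u(0,0)=0$, and $u\geq\frac12\cC_{\rm reg}(t)$ on both boundary lines.

Next, $[H,q_j]q_k=-\frac i2\{p_j,q_k\}-\frac12\delta_{jk}$, and $\Tr(\rho^{1/2}S\rho^{1/2}S')$ is real for symmetric $S$ and $S'$. It follows that
\[
\partial_su(0,0)=-\frac2{n^2}\operatorname{Re}\sum_{j,k}\Tr\left(\rho^{1/2}[H,q_j]q_k\,\rho^{1/2}q_jq_k\right)=\frac{\omega(|q|^2)}{n^2}.
\]
With $\varphi=2\pi s/\beta$, the Poisson formula for the strip gives
\[
u(0,s)\geq\frac{\sin\varphi}{2\beta}\int_{\mathbb R}\left(\frac1{\cosh(2\pi t/\beta)-\cos\varphi}+\frac1{\cosh(2\pi t/\beta)+\cos\varphi}\right)\cC_{\rm reg}(t)\,\rd t .
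\]
Divide by $s$ and let $s\downarrow0$. Fatou's lemma yields (\ref{eq:sumrule}).
\end{proof}

It remains to remove the regularization and the time average.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let each of $z$ and $z'$ denote $q$ or $p$. We claim that, uniformly in $t$,
\begin{equation}\label{eq:four}
\frac1{n^2}\sum_{j,k}\|z_j(t)z'_k\rho^{1/2}\|_2^2\leq\frac Cn\sum_k\omega(z'_kKz'_k)\leq C .
\end{equation}
The first inequality follows from $|z|^2\leq CnK$, see Lemma~\ref{lem:energy}. For the second, write
\[
2\sum_kz'_kKz'_k=|z'|^2K+K|z'|^2+N^{-2}\sum_k[z'_k,[H,z'_k]] .
\]
Since $\rho$ commutes with $K$, the first two terms have expectation at most $Cn\,\omega(K^2)\leq Cn$. The last sum equals $n$ if $z'=q$. If $z'=p$, it is the Laplacian of the potential, which is at most $m^2n+2Dg^2|q|^2$. This proves the claim. By stationarity, (\ref{eq:four}) also holds with the two factors in the opposite order.

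Let $Y_{jk}=[q_j(t),q_k]$. Then $\partial_tY_{jk}=[p_j(t),q_k]$ and $i[H,Y_{jk}]=[p_j(t),q_k]+[q_j(t),p_k]$. By (\ref{eq:four}), $\sqrt{\cC}$ is bounded and Lipschitz, uniformly in $N$, and $n^{-2}\sum\|[H,Y_{jk}]\rho^{1/2}\|_2^2\leq C$. Split the matrix elements of $Y_{jk}$ between eigenvectors of $H$ according to whether the two energies differ by more than $E$. If they do not, the two Gibbs weights differ by a factor of at most $e^{\beta E}$. Thus, for every $E>0$,
\begin{equation}
\cC(t)\leq e^{\beta E/2}\,\cC_{\rm reg}(t)+CE^{-2}.
\end{equation}

Suppose $s\geq1$ and $0\leq t\leq\frac\beta{2\pi}\log N^2-s$. The weight in (\ref{eq:sumrule}) is at least $e^{-2\pi|t|/\beta}$, and the right side is at most $C/N^2$. Choosing $E=2\pi s/\beta^2$, we obtain
\[
\int_t^{t+1}\cC(y)\,\rd y\leq Ce^{\beta E/2-2\pi s/\beta}+CE^{-2}\leq Cs^{-2}.
\]
Because $\sqrt{\cC}$ is bounded and Lipschitz, the left side is at least $c\,\cC(t)^{3/2}$ with $c>0$. Hence $\cC(t)\leq Cs^{-4/3}$, which proves the theorem.
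\end{proof}

\section{A Priori Equilibrium Estimates}\label{sec:apriori}

Here we prove the two lemmas on the Hamiltonian (\ref{eq:ym}) that were used above. Write $H=\frac12|p|^2+\mathcal V(q)$, where $\mathcal V(q)$ acts on $\mathcal F$. The quartic term is non-negative, and $\|J_a\|\leq C$ by Lemma~\ref{lem:fermi}. By (\ref{eq:trace}), the fermionic term has norm at most $CN|q|$. Therefore
\begin{equation}\label{eq:lower}
\mathcal V(q)\geq\tfrac14m^2|q|^2-CN^2 .
\end{equation}
For fixed $N$, the Feynman-Kac formula bounds the kernel of $e^{-\beta H}$ by a multiple of a Mehler kernel. In particular, $e^{-\beta H}$ is trace class and the distribution of $q$ in $\omega$ has Gaussian tails. By elliptic regularity, the eigenfunctions of $H$ and all their derivatives also have Gaussian decay. So $\cS$ is a core for every power of $H$.

\begin{lemma}\label{lem:energy}
Assume {\rm(U)} or {\rm(G)}. For a suitable $C_1$, the operator $K=C_1+H/N^2$ satisfies $K\geq1$ and $|q|^2+|p|^2\leq CN^2K$. For $s=0,\frac12,1,\dots$ and $\Phi\in\mathbb C^N\otimes\cS$,
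\begin{equation}\label{eq:scale}
\|K^sZ\Phi\|\leq C_s\sqrt N\,\|K^{s+1/2}\Phi\| .
\end{equation}
Furthermore, both bounds in (\ref{eq:crude}) hold.
\end{lemma}

\begin{proof}
The first assertions follow from (\ref{eq:lower}), which also gives $\Tr e^{-\beta H/2}\leq e^{CN^2}$. The Gaussian ground state of $H_h$, tensored with any unit vector of $\mathcal F$, has energy at most $CN^2$. In case (G) it is gauge invariant. So the partition function is at least $e^{-CN^2}$ in both cases, and $\omega(e^{\beta H/2})\leq e^{CN^2}$. Markov's inequality yields $\omega(K^l)\leq C_l$.

The equations of motion are $i[H,X_a]=P_a$ and
\begin{equation}\label{eq:eom}
\begin{split}
i[H,P_a]&=-m^2X_a-g^2\sum_b[X_b,[X_b,X_a]]-gJ_a,\\
[H,\Psi_r]&=g\sum_{a,r'}\left(\gamma^a_{r'r}X_a\Psi_{r'}-\gamma^a_{rr'}\Psi_{r'}X_a\right).
\end{split}
\end{equation}
The entries of $X_a$ commute, so $X_a^2\leq\tr X_a^2\leq|q|^2/N$, and likewise for $P_a$. With Lemma~\ref{lem:fermi}, this proves (\ref{eq:scale}) for $s=0$. For $s\geq1$ we use
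\begin{equation}\label{eq:step}
K^sZ=K^{s-1}ZK+N^{-2}K^{s-1}[H,Z].
\end{equation}

At $s=1$, this gives (\ref{eq:scale}) for $X_a$, and interpolation gives it for $X_a$ at $s=\frac12$. The case $s=1$ for $\Psi_r$ follows because $\Psi_r$ is bounded and commutes with $|q|$. The case $s=1$ for $P_a$ follows because $J_a$ is bounded and the cubic terms in (\ref{eq:eom}) only require the bounds on $X_a$ already obtained. Interpolation now settles $s=\frac12$ for every $Z$.

For $s\geq\frac32$ we use induction in steps of $\frac12$, treating $X_a$ first. In (\ref{eq:step}), $[H,X_a]$ and $[H,\Psi_r]$ only require indices up to $s-\frac12$. The commutator $[H,P_a]$ requires, in addition, the bound for $X_a$ at index $s$. Each of these commutators consists of words with at most three letters. Such a word costs at most $N^{3/2}$, which the factor $N^{-2}$ absorbs. This proves (\ref{eq:scale}).

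Finally, give $X_a$, $\Psi_r$ and $P_a$ the weights $1$, $\frac32$ and $2$. By (\ref{eq:eom}), $\ad_H$ raises the weight of a word by at most one. Thus $\ad_H^l(w_i(X))$ is a combination of words of length at most $\deg w_i+l$, with coefficients independent of $N$. Each letter costs $\sqrt N$ and half a power of $K$, each trace costs a factor $2N$, and $K$ commutes with the dynamics. The Leibniz rule gives the first bound in (\ref{eq:crude}).
\end{proof}

The energy alone only bounds $\Lambda$ by $C\sqrt N$. The last lemma improves this to a constant. For matrix integrals, bounds of this kind are proved in \cite{GM}. With fermions we have no positive path integral at our disposal, and we use the energy-entropy balance of equilibrium states \cite[Theorem 5.3.15]{BR} instead. The version we need is derived in the proof.

\begin{lemma}\label{lem:confine}
Assume {\rm(U)} or {\rm(G)}. There are $c>0$ and $C$ such that $\omega(e^{cN\Lambda})\leq e^{CN}$ for all $N$.
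\end{lemma}

\begin{proof}
Let $u=(a,\pm,v)$ consist of an index, a sign and a unit vector $v\in\mathbb C^N$, all uniformly distributed. Define
\[
\xi_u=\pm\langle v,X_av\rangle=N^{-1/2}\,e_u\cdot q,\qquad W_\sigma(q)=\int e^{\sigma N\xi_u}\,\rd u ,
\]
where $e_u$ is a unit vector in $\mathbb R^n$. For given $q$, choose $a$, the sign, and a unit eigenvector $v_0$ of $\pm X_a$ with eigenvalue $\Lambda$. Then $\xi_u\geq\Lambda/2$ whenever $|\langle v,v_0\rangle|^2\geq\frac34$, an event of probability $4^{1-N}$. With $C_0=\log(8D)$, it follows that
\begin{equation}\label{eq:W}
W_\sigma\geq e^{N(\sigma\Lambda/2-C_0)},\qquad\sigma>0 .
\end{equation}
It is therefore enough to find a $\sigma>0$, independent of $N$, with $\omega(W_\sigma)\leq e^{CN}$.

\medskip\noindent\emph{Case} (G). Write $\Pi$ as an average over gauge transformations $U$, which act orthogonally on $\mathbb R^n$. By the Feynman-Kac formula, the law of $q$ is the time-zero marginal of a positive measure on pairs consisting of $U$ and a path whose endpoints are related by $U$. For $g=0$ and fixed $U$, the paths of $X_1,\dots,X_D$ are independent centered Gaussians. The time-zero covariance is $(2m)^{-1}\sum_{l\in\mathbb Z}e^{-\beta m|l|}U^l$, whose norm is at most $(2m)^{-1}\coth(\beta m/2)$.

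Now condition on $U$ and on the paths of all matrices except $X_a$. Up to a constant, the quartic term is a non-negative quadratic form in the remaining path. That path is thus again a centered Gaussian, with smaller covariance. Consequently
\[
\omega(e^{\sigma N\xi_u})\leq\exp\left(\frac{\sigma^2N}{4m}\coth\frac{\beta m}2\right),
\]
as required.

\medskip\noindent\emph{Case} (U). Fix $u$, $0<\sigma\leq1$ and $h>0$. Put $\zeta=e^{\sigma N\xi_u/2}$ and $B=S\zeta$, where $S$ is the translation with $S^*qS=q-h\sqrt N e_u$. This translation changes $X_a$ by $\mp h\,vv^*$. Note that $B^*B=\zeta^2$ and $BB^*=e^{\sigma Nh}\zeta^2$.

Let $\varphi_l$ be an orthonormal eigenbasis of $H$, with energies $E_l$ and Gibbs weights $\rho_l$. The inequality $\log y\leq y-1$ gives
\[
\beta(E_l-E_k)\leq\sigma Nh+e^{-\sigma Nh}\rho_k/\rho_l-1 .
\]
Multiply by $\rho_l|\langle\varphi_k,B\varphi_l\rangle|^2$ and sum, first over $k$ and then over $l$. The last two terms cancel, and we are left with
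\begin{equation}\label{eq:eeb}
-\sum_l\rho_l\langle B\varphi_l,(H-E_l)B\varphi_l\rangle\leq\frac{\sigma Nh}\beta\,\omega(\zeta^2).
\end{equation}
Integration by parts gives $\langle\zeta\varphi_l,(H-E_l)\zeta\varphi_l\rangle=\frac18\sigma^2N\|\zeta\varphi_l\|^2$. Moreover, $S^*HS-H=\mathcal V(q-h\sqrt Ne_u)-\mathcal V(q)$, and $\mathcal V$ is quadratic along the direction $e_u$. Using $\|J_a\|\leq C$ and $\tr|[vv^*,X_b]|^2\leq2\Lambda^2$, we find
\begin{equation}\label{eq:shift}
S^*HS-H\leq N\left(-hm^2\xi_u-hg^2\kappa_u+Ch+Ch^2(1+\Lambda^2)\right),
\end{equation}
where $\kappa_u=\pm\sum_b\langle v,[X_b,[X_b,X_a]]v\rangle$. All the sums above converge, because $q$ has Gaussian tails.

The term $\kappa_u$ has a favorable sign once we average over $v$. Fix $q$, and work in an eigenbasis of $\pm X_a$, with eigenvalues $x_i$. By invariance under phases, the matrix $\int e^{\sigma N\xi_u}vv^*\,\rd v$ is diagonal, say with entries $y_i$. Symmetrizing under the exchange of $v_i$ and $v_j$ shows that $(y_i-y_j)(x_i-x_j)\geq0$. Hence
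\begin{equation}\label{eq:sign}
\int e^{\sigma N\xi_u}\kappa_u\,\rd v=\sum_b\sum_{i,j}(y_i-y_j)(x_i-x_j)\,|(X_b)_{ij}|^2\geq0 .
\end{equation}

Let $\E_\sigma$ be the expectation for the joint law of $(u,q)$, weighted by $e^{\sigma N\xi_u}$ and normalized. Combining (\ref{eq:eeb}), (\ref{eq:shift}) and (\ref{eq:sign}), we have
\[
m^2\,\E_\sigma\xi\leq C+\frac\sigma\beta+\frac{\sigma^2}{8h}+Ch\left(1+\E_\sigma\Lambda^2\right).
\]
The choice $h=\sigma(1+\E_\sigma\Lambda^2)^{-1/2}$ gives $\E_\sigma\xi\leq C+C\sigma(\E_\sigma\Lambda^2)^{1/2}$.

For fixed $q$, the function $\log W_\sigma$ is convex in $\sigma$ and vanishes at $\sigma=0$. By (\ref{eq:W}), this implies
\[
\E_\sigma[\xi\,|\,q]\geq\frac{\log W_\sigma}{\sigma N}\geq\frac\Lambda2-\frac{C_0}\sigma ,
\]
and so $(\E_\sigma\Lambda^2)^{1/2}\leq2(\E_\sigma\xi^2)^{1/2}+2C_0/\sigma$. Put $b(\sigma)=\E_\sigma\xi$. Its derivative is $N$ times the variance of $\xi$, so $b$ is non-decreasing and $\E_\sigma\xi^2\leq b^2+b'$. We have shown that, for some $C_2\geq1$,
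\begin{equation}\label{eq:ode}
b(\sigma)\leq C_2+C_2\,\sigma\sqrt{b(\sigma)^2+b'(\sigma)},\qquad0<\sigma\leq1 .
\end{equation}

Let $\sigma_0=1/(8C_2)$, and suppose that $b(\sigma_0)>1/\sigma_0$. Then $\int_{\sigma_0}^{2\sigma_0}b'/b^2\,\rd\sigma<\sigma_0$, so $b'\leq b^2$ at some $\sigma\in[\sigma_0,2\sigma_0]$. At this point (\ref{eq:ode}) gives $b(\sigma)\leq C_2+b(\sigma)/2$. Thus $b(\sigma_0)\leq2C_2<1/\sigma_0$, a contradiction. We conclude that $b(\sigma_0)\leq1/\sigma_0$, and therefore
\[
\log\omega(W_{\sigma_0})=N\int_0^{\sigma_0}b(\sigma)\,\rd\sigma\leq N .\qedhere
\]
\end{proof}

\end{document}
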